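\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Structural stability of weighted shifts]
      {A Short Proof of the Structural Stability\\
       of Weighted Shifts with Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bernardes and Messaoudi proved that an invertible weighted shift on
$\ell_p(\Z)$ ($1 \leq p < \infty$) or $c_0(\Z)$ is structurally stable as soon
as it has the shadowing property. This produced the first structurally stable
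operators that fail to be hyperbolic. We will give a short and self-contained
proof of their theorem, for real or complex scalars. A single pseudotrajectory
yields the exponential estimates that are needed. The conjugacy is then the
restriction to trajectories of one map of the form ``identity minus a
contraction'' on the space of all sequences, and so it is a homeomorphism from
the outset. We will also recover the description of the weights for which
shadowing holds.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $X$ be a Banach space and let $T$ belong to $GL(X)$, the group of
invertible operators on $X$. A {\em $\delta$-pseudotrajectory} of $T$ is a
sequence $(x_n)_{n \in \Z}$ in $X$ with $\|x_{n+1} - Tx_n\| \leq \delta$ for
all $n$. One says that $T$ has the {\em shadowing property} if to each
$\eps > 0$ there corresponds a $\delta > 0$ such that, given any
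$\delta$-pseudotrajectory $(x_n)_{n \in \Z}$, some $a \in X$ satisfies
$$
\|x_n - T^na\| < \eps \ \ \text{ for all } n \in \Z.
$$
The classical examples are the invertible {\em hyperbolic} operators, those
whose spectrum (after complexification, if $X$ is real) misses the unit circle.

\smallskip
The operator $T$ is {\em structurally stable} if, for some $\eps > 0$, every
map $\varphi : X \to X$ with supremum norm $\|\varphi\|_\infty \leq \eps$ and
Lipschitz constant $\Lip(\varphi) \leq \eps$ admits a homeomorphism $h$ of $X$
such that $h \circ (T + \varphi) = T \circ h$. It is {\em strongly structurally
stable} if, for each $\gamma > 0$, a suitable choice of $\eps$ also ensures
that $h$ can be taken with $\|h - I\|_\infty \leq \gamma$. Finally, $T$ is
{\em structurally stable relative to $GL(X)$} if all the operators in some norm
neighborhood of $T$ in $GL(X)$ are conjugate to $T$ by homeomorphisms.
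The structural stability of invertible hyperbolic operators is due to Hartman
\cite{Har60} in finite dimensions and to Palis \cite{Pal68} and Pugh
\cite{Pug69} in general.

\smallskip
Bernardes and Messaoudi \cite{BM21} discovered that hyperbolicity is not
necessary. Let $X = \ell_p(\Z)$ $(1 \leq p < \infty)$ or $X = c_0(\Z)$. The
{\em invertible weighted shifts} on $X$ are the operators
$$
B_w (x_n)_{n \in \Z} = (w_{n+1}x_{n+1})_{n \in \Z}, \ \ \text{ where } \
0 < \inf_{n \in \Z} |w_n| \leq \sup_{n \in \Z} |w_n| < \infty.
$$
Consider the following conditions on the weights:
\begin{itemize}
\item [(A)] $\displaystyle \lim_{n \to \infty} \sup_{k \in \Z}
            |w_k \cdots w_{k+n}|^{1/n} < 1$;
\item [(B)] $\displaystyle \lim_{n \to \infty} \inf_{k \in \Z}
            |w_k \cdots w_{k+n}|^{1/n} > 1$;
\item [(C)] $\displaystyle \lim_{n \to \infty} \sup_{k \geq 1}
            |w_{-k} \cdots w_{-k-n}|^{1/n} < 1 <
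            \lim_{n \to \infty} \inf_{k \geq 1} |w_k \cdots w_{k+n}|^{1/n}$.
\end{itemize}
Their main result \cite[Theorem~9]{BM21} reads as follows:
{\it Shadowing implies structural stability for $B_w$. Under condition
{\rm (C)}, $B_w$ is structurally stable, although it is neither hyperbolic nor
structurally stable relative to $GL(X)$.}
Our purpose is to give a simpler proof of this theorem.

\smallskip
The stability assertion has since been extended, first in \cite{BM20} to the
generalized hyperbolic operators of \cite{BCDMP18}, and then by Messaoudi,
Tofanin Neto, Saavedra and Tsokanos \cite{MTST26} to {\em pseudo-hyperbolic}
operators, whose definition is recalled in Section~\ref{Prelim}. The proofs in
\cite{BM20,BM21,MTST26} share one plan. They solve cohomological equations in a
space of bounded maps, construct a semiconjugacy in each direction, and then
show that both compositions are the identity. In Section~\ref{Stability} we
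will replace this plan by one Lipschitz estimate. We endow the space $X^\Z$ of
all sequences, bounded or not, with a complete metric that induces the product
topology. For this metric, the usual correction of trajectories is the identity
minus a contraction. Hence it is a homeomorphism of $X^\Z$, and it carries the
trajectories of $T + \varphi$ onto those of $T$. There is no second
semiconjugacy to construct and there are no compositions to examine. In the
same section, the instability relative to $GL(X)$ will be obtained without any
appeal to hypercyclicity.

\smallskip
One must also pass from shadowing to exponential estimates. In \cite{BM21} this
is done by proving that shadowing is equivalent to ``(A), (B) or (C)'', by
means of a summability lemma, a separate study of each half-line and the
exclusion of a fourth case. In \cite{MTST26} it is done through spectral
characterizations of shadowing (due to Dragi\v{c}evi\'c and Pituk) and of
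pseudo-hyperbolicity. In Section~\ref{Shifts} we will shadow just one
pseudotrajectory. This gives an increasing sequence of real numbers, whose sign
tells which coordinates are contracted in the future and which in the past.
The characterization by (A), (B) and (C) follows at once.

\smallskip
The statements below are essentially known, and so are several of the
ingredients. The series (\ref{Green}) is the classical Green series, used in
this context in \cite{BCDMP18,BM20,MTST26}, and our conjugacy is given by the
same formula as the map $H'$ of \cite{BM20,MTST26}. Matching trajectories by a
fixed point argument in a sequence space is familiar from the proofs of the
Grobman--Hartman theorem via shadowing (see \cite{BD19}, for instance), and
exponential weights are a standard tool in the theory of invariant manifolds.
Our pseudotrajectory is a two-sided version of those in \cite[Section~4]{BM21}
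and an instance of Perron's test function method (see \cite{Cop78}). The
rank-one perturbation in Lemma~\ref{RankOne} adapts the one in
\cite[Lemma~10]{BM21}. What we believe to be new is the use of the metric
(\ref{Metric}) to get bijectivity and bicontinuity in one step, and the sign
argument as a proof of the characterization of shadowing for shifts.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{Prelim}

Banach spaces may be real or complex, operators are bounded and linear, and
$\N = \{1,2,\ldots\}$. A {\em trajectory} of a map $S$ is a sequence
$(x_n)_{n \in \Z}$ with $x_{n+1} = S(x_n)$ for all $n$.

\smallskip
We will use the contraction principle in the following standard form.

\begin{lemma}\label{Inverse}
Let $E$ be a vector space with a complete translation-invariant metric $d$.
If $K : E \to E$ is Lipschitz with constant $q < 1$, then $H = I - K$ is a
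homeomorphism of $E$ onto itself, and
$$
(1-q)\, d(x,y) \leq d(H(x),H(y)) \leq (1+q)\, d(x,y) \ \ \ \ (x,y \in E).
$$
\end{lemma}

\begin{proof}
Both estimates follow from the triangle inequality and the invariance of $d$.
Given $z \in E$, the fixed point of the contraction $x \mapsto z + K(x)$ solves
$H(x) = z$.
\end{proof}

As in \cite{MTST26}, we call $T \in GL(X)$ {\em pseudo-hyperbolic} if there are
an operator $P$ on $X$ and constants $C > 0$ and $0 < \theta < 1$ such that
\begin{equation}\label{PH}
\|T^kP\| \leq C\theta^k \ \ \text{ and } \ \ \|T^{-k}(I-P)\| \leq C\theta^k
\ \ \text{ for all } k \geq 0.
\end{equation}
In this case, put $G_k = T^{k-1}P$ for $k \geq 1$ and $G_k = T^{k-1}(P-I)$ for
$k \leq 0$. Fix $\rho \in (\theta,1)$. Then
$$
M = \sum_{k \in \Z} \rho^{-|k|} \|G_k\| < \infty.
$$
Moreover, $G_{k+1} - TG_k$ equals $I$ for $k = 0$ and vanishes for $k \neq 0$.
Hence, for every bounded sequence $(z_n)_{n \in \Z}$ in $X$, the vectors
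\begin{equation}\label{Green}
y_n = \sum_{k \in \Z} G_k z_{n-k} \ \ \text{ satisfy } \ \
y_{n+1} - Ty_n = z_n \ \text{ and } \ \|y_n\| \leq M \sup_{j \in \Z} \|z_j\|.
\end{equation}

\smallskip
Now let $X = \ell_p(\Z)$ or $X = c_0(\Z)$, with canonical basis
$(e_j)_{j \in \Z}$. For $J \subset \Z$, let $P_J$ be the projection that keeps
the coordinates in $J$ and annihilates the others. Since $B_w^ke_j$ is a
multiple of $e_{j-k}$, we have
\begin{equation}\label{Norm}
\|B_w^kP_J\| = \sup_{j \in J} \|B_w^ke_j\| \ \ \ \ (k \in \Z),
\end{equation}
where $\sup \emptyset = 0$. Thus the four suprema and infima in (A), (B) and
(C) are, in order, the $n$-th roots of
$$
\|B_w^{n+1}\|, \ \ \ \|B_w^{-n-1}\|^{-1}, \ \ \ \|B_w^{n+1}P_{-\N}\|, \ \ \
\|B_w^{-n-1}(I - P_{-\N})\|^{-1}.
$$
Each norm here is that of a power of $B_w$ or $B_w^{-1}$ on an invariant
subspace, so the limits exist by submultiplicativity. It follows that
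{\it conditions {\rm (A)}, {\rm (B)} and {\rm (C)} say precisely that $B_w$
satisfies {\rm (\ref{PH})} with $P = I$, $P = 0$ and $P = P_{-\N}$,
respectively}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Trajectories and structural stability}\label{Stability}

\begin{theorem}[Bernardes and Messaoudi]\label{Main}
Let $B_w$ be an invertible weighted shift on $X = \ell_p(\Z)$
$(1 \leq p < \infty)$ or $X = c_0(\Z)$.
\begin{itemize}
\item [\rm (a)] If $B_w$ has the shadowing property, then it is strongly
      structurally stable.
\item [\rm (b)] If {\rm (C)} holds, then $B_w$ is strongly structurally stable,
      and it is neither hyperbolic nor structurally stable relative to $GL(X)$.
\end{itemize}
\end{theorem}

The proof rests on two facts about general operators and on
Theorem~\ref{Char}, which is proved independently in the next section.
The first fact is the stability theorem of \cite{MTST26}.

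\begin{proposition}\label{Stable}
Every pseudo-hyperbolic operator $T$ on a Banach space $X$ is strongly
structurally stable.
\end{proposition}

\begin{proof}
Let $G_k$, $\rho$ and $M$ be as in Section~\ref{Prelim}. Take any $\eps > 0$
with $2M\eps < 1$ and $\eps\|T^{-1}\| < 1$, and let $S = T + \varphi$, where
$\|\varphi\|_\infty \leq \eps$ and $\Lip(\varphi) \leq \eps$.
By Lemma~\ref{Inverse}, $S = T \circ (I + T^{-1}\varphi)$ is a homeomorphism
of $X$.

On the space $X^\Z$ of all two-sided sequences in $X$, consider the
translation-invariant metric
\begin{equation}\label{Metric}
d(x,y) = \sup_{n \in \Z}\, \rho^{|n|} \min\{1,\|x_n - y_n\|\}.
\end{equation}
Since $\rho^{|n|} \to 0$, convergence for $d$ is coordinatewise convergence.
A Cauchy sequence for $d$ is Cauchy in each coordinate, so $d$ is complete.
As $\varphi$ is bounded, we may define $K : X^\Z \to X^\Z$ by
$$
K(x)_n = \sum_{k \in \Z} G_k\, \varphi(x_{n-k}).
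$$
The two bounds on $\varphi$ give
$\|\varphi(a) - \varphi(b)\| \leq 2\eps \min\{1,\|a-b\|\}$ for $a,b \in X$.
Therefore, using $|n-k| \leq |n| + |k|$,
$$
\rho^{|n|}\, \|K(x)_n - K(y)_n\|
  \leq 2\eps \sum_{k \in \Z} \|G_k\|\, \rho^{|n| - |n-k|}\, d(x,y)
  \leq 2M\eps\, d(x,y).
$$
Thus $K$ is a contraction, and $H = I - K$ is a homeomorphism of $X^\Z$ by
Lemma~\ref{Inverse}.

By (\ref{Green}), for every $x \in X^\Z$ and $n \in \Z$,
$$
H(x)_{n+1} - T\big(H(x)_n\big) = x_{n+1} - Tx_n - \varphi(x_n)
                               = x_{n+1} - S(x_n).
$$
So $H(x)$ is a trajectory of $T$ if and only if $x$ is a trajectory of $S$.
Hence $H$ restricts to a homeomorphism from the set of trajectories of $S$ onto
the set of trajectories of $T$. Each of these sets is homeomorphic to $X$ under
$x \mapsto x_0$, the inverse maps being $a \mapsto (S^n(a))_{n \in \Z}$ and
$a \mapsto (T^na)_{n \in \Z}$. Consequently,
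$$
h(a) = H\big((S^n(a))_{n \in \Z}\big)_0
     = a - \sum_{k \in \Z} G_k\, \varphi(S^{-k}(a))
$$
defines a homeomorphism of $X$. The trajectory
$H\big((S^n(a))_{n \in \Z}\big)$ of $T$ has $n$-th term $h(S^n(a))$, and so
$h \circ S = T \circ h$. Finally, $\|h - I\|_\infty \leq M\eps$, and $\eps$ may
be taken arbitrarily small.
\end{proof}

\begin{lemma}\label{RankOne}
Suppose that $T \in GL(X)$ has a nonzero fixed point and that
$(T^nx)_{n \in \N}$ converges for a dense set of points $x \in X$.
Then $T$ is not structurally stable relative to $GL(X)$.
\end{lemma}

\begin{proof}
Fix $0 < \eps < \|T^{-1}\|^{-1}$. The real numbers $t$ for which $tI - T$ is
not invertible form a compact set containing $1$. Let $\mu \geq 1$ be its
maximum, take $\lambda \in (\mu,\mu + \eps)$ and put
$R = (\lambda I - T)^{-1}$. Since $I - (\lambda - \mu)R = R(\mu I - T)$ is not
invertible, $\|R\| \geq (\lambda - \mu)^{-1} > 1/\eps$. So there is $u \in X$
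with $\|u\| < \eps$ and $\|Ru\| = 1$. By the Hahn--Banach theorem, there is a
functional $f$ of norm one with $f(Ru) = 1$. Define
$$
Sx = Tx + f(x)u \ \ \text{ and } \ \ \psi = f \circ R.
$$
Then $\|S - T\| < \eps$, so that $S \in GL(X)$. Since $RT = \lambda R - I$ and
$\psi(u) = 1$,
$$
\psi(Sx) = \lambda\psi(x) - f(x) + f(x) = \lambda\psi(x) \ \ \ \ (x \in X).
$$
As $\lambda > 1$, the sequence $(S^nx)_{n \in \N}$ can converge only if $x$
lies in the proper closed subspace $\ker \psi$. But topological conjugacy
preserves the density of the set of points with convergent forward orbit.
Hence $S$ is not conjugate to $T$.
\end{proof}

\noindent {\it Proof of Theorem~\ref{Main}.}
(a): By Theorem~\ref{Char}, $B_w$ is pseudo-hyperbolic, and so
Proposition~\ref{Stable} applies.

\smallskip
\noindent (b): Here (\ref{PH}) holds with $P = P_{-\N}$, and
Proposition~\ref{Stable} applies again. Since $Pe_0 = 0$ and
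$PB_we_0 = B_we_0$, the norms $\|B_w^ne_0\|$ decay exponentially as
$n \to \pm\infty$. Thus $\sum_{n \in \Z} B_w^ne_0$ is a fixed point of $B_w$
whose $0$-th coordinate is $1$. In particular, $B_w$ is not hyperbolic.
Moreover, each $e_j$ is a multiple of $B_w^{-j}e_0$, so $B_w^nx \to 0$ as
$n \to \infty$ for every finitely supported $x$. It remains to apply
Lemma~\ref{RankOne}.
\hfill $\Box$

\begin{remark}
It is observed in \cite{BM21} that the conjugacy can be chosen to be a uniform
homeomorphism, and H\"older estimates are given in \cite{BM20}. Both can be
read off from the proof of Proposition~\ref{Stable}. Let $\Lambda \geq 1$ be a
Lipschitz constant for $S^{\pm 1}$ and $T^{\pm 1}$, and choose $\eta \in (0,1]$
with $\rho\Lambda^\eta \leq 1$. Since $\min\{1,t\} \leq t^\eta$, the
$d$-distance between the trajectories of $S$ (or of $T$) through $a$ and $b$
lies between $\min\{1,\|a-b\|\}$ and $\|a-b\|^\eta$. Hence Lemma~\ref{Inverse}
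gives
$$
\min\{1,\|h^{\pm 1}(a) - h^{\pm 1}(b)\|\} \leq \frac{\|a-b\|^\eta}{1 - 2M\eps}
\ \ \ \ (a,b \in X).
$$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shadowing and exponential estimates for weighted shifts}\label{Shifts}

The equivalence of (i) and (iii) below is the characterization obtained in
\cite[Section~4]{BM21}. Only the implication (i) $\Rightarrow$ (ii) was used in
the previous section.

\begin{theorem}\label{Char}
For an invertible weighted shift $B_w$ on $X = \ell_p(\Z)$
$(1 \leq p < \infty)$ or $X = c_0(\Z)$, the following are equivalent:
\begin{itemize}
\item [\rm   (i)] $B_w$ has the shadowing property;
\item [\rm  (ii)] $B_w$ satisfies {\rm (\ref{PH})} with $P = P_J$, where $J$ is
      $\Z$, $\emptyset$ or $\{j \in \Z : j \leq m\}$ for some $m \in \Z$;
\item [\rm (iii)] one of the conditions {\rm (A)}, {\rm (B)}, {\rm (C)} holds.
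\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): For $n \in \Z$, let $f_n = B_w^ne_0$, which is a
nonzero multiple of $e_{-n}$, and let $c_n = 1/\|f_n\|$. Then
\begin{equation}\label{Ratio}
\|B_w^ke_{-n}\| = c_n/c_{n+k} \ \ \ \ (n,k \in \Z).
\end{equation}
Let $\delta > 0$ correspond to $\eps = 1$ in the shadowing property, and choose
real numbers $t_n$ with $t_n - t_{n-1} = c_n$ for all $n \in \Z$. The vectors
$x_n = \delta t_n f_n$ form a $\delta$-pseudotrajectory, because
$x_n - B_wx_{n-1} = \delta c_n f_n$. So there is $a = (a_j)_{j \in \Z} \in X$
with $\|x_n - B_w^na\| < 1$ for all $n$. The component of $x_n - B_w^na$ along
$e_{-n}$ is $(\delta t_n - a_0)f_n$, whence $|\delta t_n - a_0| < c_n$.
Put $b_n = t_n - (\operatorname{Re} a_0)/\delta$ and $L = 1 + 1/\delta$.
Then $|b_n| \leq c_n/\delta$, and so
$$
b_n - b_{n-1} = c_n, \ \ \ \ |b_n| \leq Lc_n, \ \ \ \ |b_{n-1}| \leq Lc_n
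\ \ \ \ (n \in \Z).
$$
With $\theta = 1 - 1/L \in (0,1)$, this gives, whatever the signs,
$$
b_{n-1} = b_n - c_n \leq \theta b_n \ \ \text{ and } \ \
-b_n = -b_{n-1} - c_n \leq \theta(-b_{n-1}).
$$
By iteration, for all $n \in \Z$ and $k \geq 0$,
\begin{equation}\label{Decay}
b_n \leq \theta^k b_{n+k} \leq L\theta^k c_{n+k} \ \ \text{ and } \ \
-b_{n-1} \leq \theta^k(-b_{n-k-1}) \leq L\theta^k c_{n-k}.
\end{equation}
Let $J = \{-n : b_{n-1} + b_n \geq 0\}$. Since $(b_n)$ is increasing, $J$ has
one of the three forms in (ii). We have $c_n \leq 2b_n$ if $-n \in J$, and
$c_n \leq -2b_{n-1}$ if $-n \notin J$. Hence (\ref{Ratio}) and (\ref{Decay})
show that, for all $k \geq 0$,
$$
\|B_w^ke_j\| \leq 2L\theta^k \ \text{ if } j \in J \ \ \ \text{ and } \ \ \
\|B_w^{-k}e_j\| \leq 2L\theta^k \ \text{ if } j \notin J.
$$
By (\ref{Norm}), this is (\ref{PH}) with $P = P_J$ and $C = 2L$.

\smallskip
\noindent (ii) $\Rightarrow$ (iii): As we saw in Section~\ref{Prelim}, $J = \Z$
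gives (A) and $J = \emptyset$ gives (B). In the remaining case,
$P_{-\N} = B_w^{m+1}P_JB_w^{-m-1}$ also satisfies (\ref{PH}), with $C$
multiplied by $\|B_w^{m+1}\|\,\|B_w^{-m-1}\|$. This is (C).

\smallskip
\noindent (iii) $\Rightarrow$ (i): In each case $B_w$ is pseudo-hyperbolic, and
we argue as in \cite{BCDMP18}. Given a $\delta$-pseudotrajectory $(x_n)$, apply
(\ref{Green}) to $z_n = x_{n+1} - B_wx_n$. Then $(x_n - y_n)$ is a trajectory
of $B_w$ and $\|y_n\| \leq M\delta$ for all $n$. So any $\delta < \eps/M$ will
do.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
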